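\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Minimum distance of codes over graphs]{Minimum distance of\\ parameterized codes over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum distance of the evaluation codes on the toric set parameterized by a graph $\G$ over a field with $q$ elements. In order one we compute it for every graph and every $q$. We compute it in all orders for connected bipartite graphs whose cycle space is spanned by $4$-cycles, where it is governed by a matroid intersection number, for complete multipartite graphs, and for almost all graphs. For any connected bipartite graph of girth $2\kappa+2$ and large $q$, we show that in order $\theta(q-2)$ it is as large as that of the torus, up to a constant factor, for every $\theta<\kappa$, and that this fails at $\theta=\kappa$.
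\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with $q\geq 3$ elements and let $\G$ be a simple graph with vertex set $V$, of cardinality $n$, and with $s\geq 1$ edges. Following Renter\'ia, Simis and Villarreal \cite{RSV}, consider the algebraic toric set
\[
X=\bigl\{(x_ux_v)_{\{u,v\}\in E(\G)} : x\in (K^*)^V\bigr\}\subseteq \TT^{s-1}\subset \PP^{s-1}.
\]
Evaluating the forms of degree $d$ of $S=K[t_1,\dots,t_s]$ on $X$ gives the \emph{parameterized code of order $d$} over $\G$. We denote its minimum distance by $\delta_\G(d)$. The length of this code is the degree of the vanishing ideal $I(X)$, known for all graphs \cite{NVV}. As $X$ is a group, the regularity of $S/I(X)$ is the least $d$ with $\delta_\G(d)=1$. Thus the known formulas for the regularity (\emph{cf.}~\cite{MNVV,NV,NVV}) describe one end of the function $\delta_\G$.

Little is known about the function itself (\emph{cf.}~\cite{CNS,survey}). If $X$ is a projective torus $\TT^N$, as happens for forests and odd cycles, then by \cite{SVV} it equals
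\begin{equation}\label{eq: tau}
\tau_N(d)=\begin{cases}(q-1)^{N-k-1}(q-1-\ell)&\text{if } k<N,\\ 1&\text{if } k\geq N,\end{cases}
\end{equation}
where $d=k(q-2)+\ell$ and $0\leq \ell<q-2$. For the complete bipartite graph $\K_{a,b}$ it equals $\tau_{a-1}(d)\tau_{b-1}(d)$ (\emph{cf.}~\cite{GR}). To our knowledge these are the only cases settled in all orders. For other graphs, complete graphs included, there are bounds \cite{GRS,RSV,VV}. In order one, the code is, up to repetition of coordinates, the \emph{edge code} of \cite{J}. Its minimum distance is known for complete graphs \cite{JVV}, for graphs containing a $4$-cycle \cite{J} and for even cycles \cite{CNS}. Edge codes of unicyclic graphs are studied in \cite{AGRSV}.
\smallskip

Our first result, Theorem~\ref{thm: order one}, computes $\delta_\G(1)$ for every graph and every field. The ratio $\delta_\G(1)/|X|$ depends only on the subgraphs of $\G$ with at most eight edges. For $s\geq2$ it takes three values if $q\geq 5$, and one further value for each of $q=3$ and $q=4$.

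We then turn to arbitrary orders. Let $\nu$ be the largest number of $4$-cycles of $\G$ whose diagonals are distinct and form a forest. Theorem~\ref{thm: bipartite} states that if $\G$ is connected and bipartite, and its $4$-cycles span its cycle space, then
\begin{equation}\label{eq: main bipartite}
\delta_\G(d)=\tau_{\nu}(d)\,\tau_{n-2-\nu}(d)
\end{equation}
for all $d$ and $q$. Trees and complete bipartite graphs are the extreme cases of this formula. It also applies to connected chordal bipartite graphs, quadrangulations of the sphere, grids and hypercubes. The upper and lower bounds in its proof are the two sides of Edmonds' matroid intersection theorem, and $\nu$ is computable in polynomial time.

Theorem~\ref{thm: multipartite} gives $\delta_\G(d)$ for $\G=\K_{\alpha_1,\dots,\alpha_r}$, where $r\geq3$ and $\alpha_1\geq\dots\geq\alpha_r$. Apart from the family $\K_{\alpha_1,\alpha_2,1}$, which has its own formula, we obtain
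\[
\delta_\G(d)=\max\{\tau_{n-1}(2d),\ \tau_{\alpha_1}(d)\}\quad\text{for } d\geq q-2 .
\]
Asking when $\delta_\G(d)=1$ recovers the regularity formula of Neves and Vaz Pinto \cite{NV}, which was the starting point of this work. We also show that almost every graph has the minimum distance of $\K_n$ in all orders (Corollary~\ref{cor: almost all}).

Finally, let $\G$ be any connected bipartite graph of girth $2\kappa+2$. By Theorem~\ref{thm: girth}, for fixed $0\leq\theta<\kappa$ and $q\to\infty$,
\begin{equation}\label{eq: main girth}
\delta_\G\bigl(\lfloor\theta(q-2)\rfloor\bigr)\asymp q^{\,n-2-\lfloor\theta\rfloor},\quad\text{whereas}\quad \delta_\G\bigl(\kappa(q-2)\bigr)=(q-1)^{n-2-2\kappa}.
\end{equation}
So the code behaves like that of a spanning tree up to an order set by the girth, and there its minimum distance drops to that of the complete bipartite graph. For even cycles this accounts for every $\theta$. We do not obtain an exact formula valid for all graphs and all orders at once.
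\smallskip

Section~\ref{sec: prelim} collects notation and general bounds. Section~\ref{sec: one} treats order one, by estimating a character sum on a small induced subgraph. Sections~\ref{sec: bipartite} and~\ref{sec: multipartite} contain the exact formulas in all orders. Section~\ref{sec: girth} proves \eqref{eq: main girth}, using a minimal degree argument borrowed from the solution of the joints problem in \cite{KSS,Q}. For background on these codes we refer to \cite{survey}.

\section{Preliminaries}\label{sec: prelim}

Throughout, $m=q-1$ and $\xi$ is a generator of $K^*$. Let $K[\G]_d\subset K[x_v:v\in V]$ be the span of the products of $d$ edge monomials $x_ux_v$. For a polynomial $f$, let $\|f\|$ be the probability that $f\neq0$ when its variables are chosen independently and uniformly in $K^*$. The fibers of $(K^*)^V\to X$ have equal size, so
\[
\delta_\G(d)=|X|\cdot\min\bigl\{\|f\| : f\in K[\G]_d,\ \|f\|\neq0\bigr\}.
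\]
Put $d_i=\min\{q-2,\max\{0,d-(i-1)(q-2)\}\}$. Then \eqref{eq: tau} reads $\tau_N(d)=\prod_{i=1}^N(m-d_i)$, and hence
\begin{equation}\label{eq: shift}
\tau_{N+k}\bigl(d+k(q-2)\bigr)=\tau_N(d),\qquad \tau_{N+k}(d)=m^k\tau_N(d)\ \text{ if } d\leq N(q-2).
\end{equation}

\begin{lemma}\label{lemma: footprint}
Let $f$ be a polynomial in $N$ variables that is nonzero at exactly $w>0$ points of $(K^*)^N$.
\begin{enumerate}
\item[(i)] If $f$ has degree at most $q-2$ in each variable, then $w\geq\prod_i(m-a_i)$ for some monomial $x^a$ of $f$.
\item[(ii)] If $\deg f\leq d$, then $w\geq\tau_N(d)$.
\item[(iii)] If the variables are split into groups of sizes $N_1$ and $N_2$, and $f$ has degree at most $d$ in each group, then $w\geq\tau_{N_1}(d)\tau_{N_2}(d)$.
\end{enumerate}
\end{lemma}

Here (i) is the footprint bound \cite{GH}, (ii) is in \cite{AF93,SVV}, and (iii) follows by applying (ii) to each group in turn.

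\begin{definition}
A \emph{link} is a pair of distinct vertices with a common neighbor. A \emph{square} is a $4$-cycle of $\G$, not necessarily induced. Its \emph{diagonals} are its two pairs of opposite vertices; they are links. Squares are \emph{independent} if their diagonals are distinct and form a forest on $V$. We write $\nu(\G)$ for the largest number of independent squares.
\end{definition}

Suppose that $\G$ is connected. The components of the graph of links are the two color classes if $\G$ is bipartite, and $V$ otherwise. Set $\rho=n-2$ in the first case and $\rho=n-1$ in the second. Two points $x,x'$ have the same image in $X$ exactly when $x/x'$ is constant on these components. Hence, by setting one variable in each component equal to $1$, we identify $X$ with $(K^*)^\rho$. We call this \emph{normalizing}. Lemma~\ref{lemma: footprint} now gives the bounds of \cite{VV} and \cite{GRS}:
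\begin{align}
\delta_\G(d)&\geq\tau_{a-1}(d)\tau_{b-1}(d)&&\text{if $\G$ has color classes of sizes $a,b$,}\label{eq: low bip}\\
\delta_\G(d)&\geq\tau_{n-1}(2d)&&\text{if $\G$ is not bipartite.}\label{eq: low nonbip}
\end{align}

As in \cite{SVV}, our codewords will be built from products of differences. For a pair $e=\{u,v\}$, taken in either order, and $0\leq a\leq q-2$, let
\[
P_e^{a}=P^a(x_u,x_v)=\textstyle\prod_{i=1}^a(x_u-\xi^ix_v).
\]
On $(K^*)^V$, the polynomial $P_e^{q-2}$ is nonzero exactly when $x_u=x_v$. If pairs $e_i$ form a forest, the corresponding ratios $x_u/x_v$ are independent and uniform, so $\|\prod_i P_{e_i}^{a_i}\|=\prod_i(1-a_i/m)$. If $e,e'$ are the diagonals of a square, then the product of a linear form in the variables of $e$ and one in the variables of $e'$ lies in $K[\G]_1$.

\begin{lemma}\label{lemma: small d}
If a graph $\G$ contains a square and $1\leq d\leq q-2$, then $\delta_\G(d)=|X|(1-d/m)^2$.
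\end{lemma}

\begin{proof}
A monomial $x^a$ of $K[\G]_d$ has $a_v\leq d$ and $\sum a_v=2d$. By concavity of the logarithm, $1-a_v/m\geq(1-d/m)^{a_v/d}$. So Lemma~\ref{lemma: footprint}(i) gives the lower bound. It is attained by $P_e^dP_{e'}^d$, where $e,e'$ are the diagonals of a square.
\end{proof}

\begin{lemma}\label{lemma: upper}
Let $\G$ be connected.
\begin{enumerate}
\item[(i)] Suppose that $f\in K[\G]_c$ is nonzero exactly at the points of $(K^*)^V$ with $x_u=x_v$ for all $\{u,v\}$ in a forest of $j$ links. Then $\delta_\G(c+d)\leq\tau_{\rho-j}(d)$ for all $d\geq0$.
\item[(ii)] If $\G$ has $k\geq 0$ independent squares, then $\delta_\G(d)\leq\tau_k(d)\tau_{\rho-k}(d)$ for all $d\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend the forest by links $e_1,\dots,e_{\rho-j}$, and let $w_i$ be a common neighbor of the vertices of $e_i$. Take $f\prod_i x_{w_i}^{d_i}P_{e_i}^{d_i}$, multiplied if necessary by a power of an edge monomial.

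(ii) Let $e_i,e_i'$ be the diagonals of the squares. For $d\leq k(q-2)$ take $\prod_{i=1}^k P_{e_i}^{d_i}P_{e_i'}^{d_i}$. For larger $d$, apply (i) to the polynomial obtained for $d=k(q-2)$, with $j=2k$, and use \eqref{eq: shift}.
\end{proof}

\section{Codes of order one}\label{sec: one}

In this section $\G$ need not be connected. A \emph{bowtie} consists of two triangles with exactly one common vertex. A \emph{barbell} consists of two disjoint triangles joined by an edge. A graph is \emph{Eulerian} if all its degrees are even. Let $M_j$ be the graph formed by two disjoint edges and $j$ isolated vertices. We begin with a structural lemma.

\begin{lemma}\label{lemma: structure}
Let $\H$ be a graph of minimum degree at least $2$ that has no square and is not an odd cycle.
\begin{enumerate}
\item[(i)] $\H$ has an induced $M_0$.
\item[(ii)] If $\H$ has no $6$-cycle and no bowtie, then it has an induced $M_1$, unless it is a barbell or a union of two disjoint triangles.
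\item[(iii)] If $\H$ has no Eulerian subgraph with $6$ or $8$ edges, then it has an induced $M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path on $2j+2$ vertices has an induced subgraph consisting of an edge and $j$ isolated vertices, and a path on $2j+5$ vertices has an induced $M_j$. We prove (ii) and (iii) together.

\emph{Case 1.} Suppose that all cycles of $\H$ are triangles. They are pairwise disjoint and there are at least two, so this case does not occur in (iii). Choose two of them. At most one edge joins them. Unless $\H$ is one of the exceptions, there is a further vertex $w$. It has at most one neighbor in each triangle, and if the triangles are joined by an edge it does not have neighbors in both. Deleting a suitable vertex from each triangle leaves, with $w$, an induced $M_1$.

\emph{Case 2.} Let $C$ be a shortest cycle of length $\ell>3$. Then $\ell=5$ or $\ell\geq7$, and $C$ is induced. A path of length $j$ with interior outside $C$, joining vertices at distance $i\geq1$ on $C$, creates cycles of lengths $j+i$ and $j+\ell-i$. For $j\in\{2,3\}$ this is impossible if $\ell=5$, and forces $j=2$, $i=1$ if $\ell\geq7$. In the latter event there is a cycle of length $\ell+1$, so $\ell\geq9$ in (iii).

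Suppose that $\H-C$ has no edge. If $\H=C$, then $\ell$ is even, and we delete a vertex. Otherwise some vertex $w$ is adjacent to exactly two consecutive vertices of $C$, and we delete one of these from $C\cup\{w\}$. Either way we get an induced path on at least $7$ vertices, and on at least $9$ in (iii).

Suppose that $\H-C$ has an edge. Its ends are adjacent in total to at most one vertex of $C$ or, in the event above, to two consecutive ones. The remaining vertices of $C$ contain an induced path on $4$ vertices, and on $6$ vertices in (iii) if $\ell\geq7$. Together with the edge this gives $M_1$, respectively $M_2$.

There remains (iii) with $\ell=5$. Now $\H$ has no triangle, since its symmetric difference with $C$ would be Eulerian with $4$, $6$ or $8$ edges. Paths as above are excluded for all $j\leq5$, since each creates an even cycle of length at most $8$. Call a vertex of $\H-C$ \emph{attached} if it has a neighbor on $C$. Two attached vertices at distance at most $3$ in $\H-C$ must have the same neighbor on $C$, and then their distance is exactly $3$. The graph $\H-C$ is nonempty, has no isolated vertex, and its leaves are attached. So its components are not stars, and it contains a path on $4$ vertices, necessarily induced. At most one vertex of $C$ has a neighbor on this path. We obtain two induced paths on $4$ vertices with no edge between them, and hence $M_2$.

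For (i), by (ii) we may assume that $\H$ contains a bowtie or a $6$-cycle. As there are no squares, a bowtie is induced and a $6$-cycle has at most one chord. Delete the center of the bowtie, or two opposite vertices of the cycle, one of them on the chord if there is one.
\end{proof}

Fix a nontrivial additive character $\chi$ of $K$. For $c\in K$, let $h(c)=\EE_{x\in K^*}\chi(cx)$. This equals $1$ if $c=0$ and $-1/m$ otherwise. Define the \emph{bias} of a polynomial $f$ by
\[
B(f)=\EE_{\lambda,x}\,\chi(\lambda f(x))=1-\tfrac qm\|f\|,
\]
where $\lambda$ and the variables are uniform in $K^*$. For $a\neq0$, summing over $K^2$ and removing the two axes gives
\begin{equation}\label{eq: edge}
\EE_{x,y}\,\chi\bigl(\lambda(axy+bx+cy)\bigr)=
\begin{cases}
\bigl(q\chi(-\lambda bc/a)+1\bigr)/m^2&\text{if } bc\neq0,\\
-1/m&\text{if } b=c=0,\\
1/m^2&\text{otherwise.}
\end{cases}
\end{equation}
In the first case, the mean over $\lambda$ of the squared modulus of \eqref{eq: edge} is
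\[
B_0:=(q^2+1-2q/m)/m^4=(m^3+2m^2-2)/m^5 .
\]
As $B_0\geq1/m^2$, this mean is at most $B_0$ in all three cases.

\begin{lemma}\label{lemma: bias}
Let $\H$ have minimum degree at least $2$ and no square, and let $f=\sum_{\{u,v\}\in E(\H)}a_{uv}x_ux_v$ with all $a_{uv}\neq0$.
\begin{enumerate}
\item[(i)] If $\H$ has an induced $M_0$, then $B(f)\leq B_0$.
\item[(ii)] If $\H$ has an induced $M_1$, then $B(f)\leq1/m^2$ for $q\geq4$, and $B(f)\leq41/128$ for $q=3$.
\item[(iii)] If $\H$ has an induced $M_2$ and $q=3$, then $B(f)\leq1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the variables outside an induced $M_j$, whose isolated vertices are $w_1,\dots,w_j$. Then $f$ becomes $f_1+f_2+c+\sum_i L_ix_{w_i}$. Here $f_1,f_2$ have the form in \eqref{eq: edge}, in disjoint pairs of variables, $c$ is a constant, and $L_i$ is the value of a linear form involving exactly the neighbors of $w_i$. Put $\Phi=B(f_1+f_2+c)$. The Cauchy--Schwarz inequality in $\lambda$ gives $|\Phi|\leq B_0$. Since $h(\lambda L_i)=h(L_i)$,
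\[
B(f)=\EE\bigl[\Phi\cdot h(L_1)\cdots h(L_j)\bigr],
\]
where the mean is over the variables that were fixed. This proves (i).

Given all variables but one of those in $L_i$, the probability that $L_i=0$ is at most $1/m$, so the mean of $|h(L_i)|$ is at most $(2m-1)/m^2$. For $m\geq3$ we have $(m^3+2m^2-2)(2m-1)\leq m^5$, which proves (ii) for $q\geq4$.

Let $q=3$, so that $B_0=7/16$. If $j=2$, then $w_2$ has a neighbor not adjacent to $w_1$. Averaging over this variable first, we get $B(f)\leq\frac7{16}(\frac34)^2<\frac14$. Let $j=1$. The polynomial $f_1+f_2+c$ is evaluated at $16$ points, so $\Phi\in1-\frac3{32}\ZZ$. Hence $\Phi\geq-\frac{14}{32}$ implies $\Phi\geq-\frac{13}{32}$. Thus $\Phi\, h(L_1)$ is at most $\frac7{16}$ if $L_1=0$, and at most $\frac{13}{64}$ otherwise. It follows that $B(f)\leq\frac12(\frac7{16}+\frac{13}{64})=\frac{41}{128}$.
\end{proof}

\begin{theorem}\label{thm: order one}
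Let $\G$ be any graph with at least two edges. Then $\delta_\G(1)/|X|$ is given by the first of the following cases that applies. Subgraphs need not be induced.
\begin{enumerate}
\item If $\G$ contains a square, it is $(q-2)^2/(q-1)^2$.
\item If $\G$ contains a $6$-cycle or a bowtie, or if $q=3$ and $\G$ contains two disjoint triangles, it is
\[
\frac{(q-1)^6-q^3(q-2)-1}{q(q-1)^5}.
\]
\item If $q=3$ and $\G$ has an Eulerian subgraph with $8$ edges, it is $29/64$.
\item If $q=4$ and $\G$ contains a barbell, it is $161/243$.
\item Otherwise it is $(q-2)/(q-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1), which is due to \cite{J}, is contained in Lemma~\ref{lemma: small d}. In the other cases we must show that the largest bias of a nonzero $f\in K[\G]_1$ is, respectively,
\begin{equation}\label{eq: targets}
B_0,\qquad 41/128,\qquad 85/729,\qquad 1/m^2 .
\end{equation}
All these numbers are at least $1/m^2$. Let $\H$ be the graph formed by the edges that occur in $f$. If $\H$ has a leaf $v$, then for each choice of the other variables at most one value of $x_v$ gives a zero, so $B(f)\leq1/m^2$. If $\H$ is a cycle of odd length $\ell$, its toric set is a torus and $B(f)=(-1/m)^\ell<0$. Otherwise Lemmas~\ref{lemma: structure} and~\ref{lemma: bias} show that \eqref{eq: targets} are upper bounds, except when $q\geq4$ and $\H$ is a barbell or two disjoint triangles.

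In that situation choose a vertex in each triangle, namely the ends of the joining edge if there is one, and call their variables $x,y$. Let $c$ be the coefficient of $xy$ in $f$. Averaging over the other four variables by \eqref{eq: edge}, we find
\[
m^4B(f)=q^2B(c_1x^2+cxy+c_2y^2)+qB(c_1x^2+cxy)+qB(cxy+c_2y^2)+B(cxy),
\]
where $c_1,c_2\in K^*$ can be prescribed by the choice of $f$. The first form vanishes for at most two ratios $x/y$, so its bias is at most $(m+2)/m^2$. The last three terms add up to $(m+2)/m^2$ if $c\neq0$, and to $-(m+2)/m$ if $c=0$. Hence
\[
m^6B(f)\leq(m+2)(q^2+1)\ \text{ if } c\neq0,\qquad m^6B(f)\leq(m+2)(q^2-m)\ \text{ if } c=0.
\]
Both bounds are at most $m^4$ when $m\geq4$. For $m=3$ they are $85$ and $65$, while $m^4=81$. This completes the upper bounds.

It remains to attain \eqref{eq: targets}. In case (4), take $c_1x^2+cxy+c_2y^2=(x-y)(x-\xi y)$ above. In case (5), take the difference of two edge monomials. For the cycles $\C_6$ and $\C_8$, the values in cases (2) and (3) are attained by \cite[Theorem~3.1]{CNS}. So it suffices to see that the other subgraphs in these cases have the same toric sets as the cycles. The toric set of a bowtie, with its edges ordered along an Euler tour, has $m^4$ points and satisfies $t_1t_3t_5=t_2t_4t_6$. It is therefore that of $\C_6$. If $q=3$, the characters of the torus correspond to the edge sets of even size, and those trivial on the toric set correspond to the Eulerian ones. As the earlier cases do not apply, the subgraphs in question are minimal nonempty Eulerian subgraphs of even size $2k$. Their toric set is thus defined by $t_1\cdots t_{2k}=1$, as is that of $\C_{2k}$.
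\end{proof}

\section{Bipartite graphs generated by squares}\label{sec: bipartite}

We say that $\G$ is \emph{generated by squares} if its squares span $H_1(\G,\QQ)$. This holds whenever they span the binary cycle space. We use Edmonds' theorem \cite{E}: for two matroids on a set $\mathcal Q$, with rank functions $r_1$ and $r_2$, the largest size of a common independent set is the minimum of $r_1(\mathcal Q_1)+r_2(\mathcal Q_2)$ over all partitions $\mathcal Q=\mathcal Q_1\sqcup\mathcal Q_2$. Identification of vertices, which appears in the next lemma, was used to bound the regularity in \cite{MNVV}.

\begin{lemma}\label{lemma: fold}
Let $\G$ be connected, bipartite and generated by squares. By identifying vertices within each color class, and merging parallel edges, one can obtain from $\G$ a tree with $n-\nu(\G)$ vertices.
\end{lemma}

\begin{proof}
Let $U,W$ be the color classes and $\mathcal Q$ the set of squares. Each square has one diagonal in $U$ and one in $W$. This defines two graphic matroids on $\mathcal Q$, whose common independent sets are the sets of independent squares. Choose a partition with $r_1(\mathcal Q_1)+r_2(\mathcal Q_2)=\nu(\G)$. Identify the ends of the diagonal in $U$ of every square of $\mathcal Q_1$, and the ends of the diagonal in $W$ of every square of $\mathcal Q_2$. The resulting simple graph $\T$ is connected and has $n-\nu(\G)$ vertices.

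The ends of an identified diagonal are joined in $\G$ by a path of length two, whose image runs along one edge of $\T$ and back. Hence any two vertices with the same image are joined by a walk whose image is the zero $1$-chain. Lifting a cycle of $\T$ edge by edge, and filling the gaps with such walks, we see that $H_1(\G,\QQ)\to H_1(\T,\QQ)$ is surjective. Every square has an identified diagonal, so it maps to zero. Therefore $H_1(\T,\QQ)=0$.
\end{proof}

\begin{theorem}\label{thm: bipartite}
Let $\G$ be connected, bipartite and generated by squares, and let $\nu=\nu(\G)$. Then $\delta_\G(d)=\tau_\nu(d)\,\tau_{n-2-\nu}(d)$ for all $d\geq0$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lemma: upper}(ii). Each color class has at least $\nu+1$ vertices. So for $d\leq\nu(q-2)$ the upper bound agrees with \eqref{eq: low bip}, by \eqref{eq: shift}.

Let $d\geq\nu(q-2)$, so that $\tau_\nu(d)=1$, and let $f\in K[\G]_d$ be nonzero at $y\in(K^*)^V$. Let $\pi\colon\G\to\T$ be the map of Lemma~\ref{lemma: fold}, and substitute $x_v=y_vz_{\pi(v)}$. This turns $f$ into an element of $K[\T]_d$ that is nonzero at $z=(1,\dots,1)$. Every edge of $\T$ is the image of an edge of $\G$, so the substitution embeds the toric set of $\T$ in $X$. This toric set is $\TT^{n-2-\nu}$. Hence $f$ is nonzero at no fewer than $\tau_{n-2-\nu}(d)$ points of $X$.
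\end{proof}

For example, a hypercube on $n$ vertices has a spanning ladder, whose $n/2-1$ squares are independent. Thus $\delta_\G(d)=\tau_{n/2-1}(d)^2$. At the other extreme, glue two copies of $\K_{2,a}$, $a\geq2$, along an edge so that both color classes have $a+1$ vertices. Then $\nu=2$ and $\delta_\G(a(q-2))=m^{a-2}$, while \eqref{eq: low bip} gives only $1$.

\section{Complete multipartite graphs}\label{sec: multipartite}

In a non-bipartite graph, setting variables equal can turn an edge monomial into the square of a variable. This is what allows \eqref{eq: low nonbip} to be attained.

\begin{definition}
A \emph{$k$-frame} in $\G$ is a set of $k$ independent squares whose diagonals form two disjoint trees, with vertex sets $S_1$ and $S_2$, such that:
\begin{enumerate}
\item[(i)] $\G$ has an edge inside $S_1$, an edge inside $S_2$ and an edge between them;
\item[(ii)] either $S_1\cup S_2=V$, or some vertex $v\notin S_1\cup S_2$ has neighbors in both.
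\end{enumerate}
\end{definition}

Note that $|S_1\cup S_2|=2k+2$.

\begin{lemma}\label{lemma: frame}
Let $\G$ be connected and non-bipartite, with a $k$-frame, and let $d=k(q-2)+\ell$ with $0\leq\ell\leq q-2$. Then some $f\in K[\G]_d$ satisfies $|X|\,\|f\|=\tau_{n-1}(2d)$. If $\ell=q-2$ and $n>2k+2$, then $f$ can be taken to be nonzero exactly where $x$ is constant on $S_1\cup S_2\cup\{v\}$.
\end{lemma}

\begin{proof}
Let $f_0\in K[\G]_{k(q-2)}$ be the product of the $P_e^{q-2}$ over all diagonals $e$. It is nonzero exactly where $x$ has constant values $y_1$ on $S_1$ and $y_2$ on $S_2$. Put
\begin{equation}\label{eq: ab}
a=\min\{2\ell,q-2\},\qquad b=2\ell-a,
\end{equation}
so that $b\leq\ell\leq a$. Suppose that $n>2k+2$. Where $f_0\neq0$, the edge monomials include $y_1^2$, $y_1y_2$, $y_2^2$, $x_vy_1$ and $x_vy_2$. The form $P^a(y_1,y_2)P^b(x_v,y_2)$ has degree $2\ell$, and degree at most $\ell$ in $x_v$. So it is the restriction of some $f_1\in K[\G]_\ell$. For $f=f_0f_1$ we get
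\[
|X|\,\|f\|=m^{n-2k-3}(m-a)(m-b)=\tau_{n-1}(2d),
\]
and the last assertion is clear. If $n=2k+2$, use $P^a(y_1,y_2)y_2^b$ instead. This gives $m-a=\tau_{n-1}(2d)$.
\end{proof}

\begin{theorem}\label{thm: multipartite}
Let $\G=\K_{\alpha_1,\dots,\alpha_r}$ with $r\geq3$, $n\geq4$ and $\alpha_1\geq\dots\geq\alpha_r$. If $r=3$ and $\alpha_3=1$, then $\delta_\G(d)=\tau_{\alpha_1}(d)\tau_{\alpha_2}(d)$ for all $d$. In all other cases,
\[
\delta_\G(d)=\begin{cases}(q-1)^{n-3}(q-1-d)^2&\text{if } d\leq q-2,\\ \max\{\tau_{n-1}(2d),\ \tau_{\alpha_1}(d)\}&\text{if } d\geq q-2.\end{cases}
\]
\end{theorem}

\begin{proof}
Denote the vertices of the first three parts by $u_i$, $v_i$ and $w_i$. An element of $K[\G]_d$ has degree at most $d$ in the variables of each part.

\emph{Case 1.} Suppose that $r=3$ and $\alpha_3=1$. Normalize $x_{w_1}=1$. Then Lemma~\ref{lemma: footprint}(iii) gives the lower bound. By Lemma~\ref{lemma: upper}(ii), it remains to find $\alpha_2$ independent squares. Take the square with diagonals $\{u_1,u_2\}$, $\{w_1,v_1\}$. If $\alpha_2\geq2$, add the one with diagonals $\{v_1,v_2\}$, $\{w_1,u_1\}$, and those with diagonals $\{u_1,u_i\}$, $\{v_1,v_i\}$ for $3\leq i\leq\alpha_2$.

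\emph{Case 2.} Suppose that $r\geq4$ or $\alpha_3\geq2$. By Lemma~\ref{lemma: small d} we may assume that $d\geq q-2$. Normalizing $x_{w_1}=1$ and fixing suitable values for the variables outside the first part, we get $\delta_\G(d)\geq\tau_{\alpha_1}(d)$. With \eqref{eq: low nonbip}, this proves the lower bound.

Put $\beta=n-\alpha_1$ and $k_0=\min\{\beta-2,\lfloor(n-2)/2\rfloor\}$. Let $c=1$ if $r\geq4$, and $c=2$ if $r=3$. Then $c\leq k_0$. We claim that $\G$ has a $k$-frame for $c\leq k\leq k_0$. Every vertex is adjacent to an end of any given edge. So it is enough that $S_1$ and $S_2$ each contain an edge.

If $r\geq4$, a square with one vertex in each of the first four parts is a $1$-frame. If $r=3$, the square with diagonals $\{u_1,v_1\}$, $\{w_1,w_2\}$ and the square with diagonals $\{u_2,w_1\}$, $\{v_1,v_2\}$ form a $2$-frame. Any two disjoint edges of $\G$ are opposite sides of a square. Applying this to an edge inside $S_1\cup S_2$ and an edge disjoint from it extends a $k$-frame to a $(k+1)$-frame. Hence we need a matching of size $k_0-c$ among the $n'=n-2c-2$ vertices outside the initial frame. These span a complete multipartite graph. If its largest part has size $\alpha'$, its matching number is $\min\{\lfloor n'/2\rfloor,n'-\alpha'\}$. If $\alpha'=\alpha_1-c$, this equals $k_0-c$. Otherwise $c=1$ and $\alpha'=\alpha_5=\alpha_1$. Then $n'-\alpha'\geq\alpha'-1$, and the matching number is $\lfloor n'/2\rfloor\geq k_0-c$. This proves the claim.

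If $r=3$ we must also treat $d=q-2+\ell$ with $0\leq\ell\leq q-2$. With $a,b$ as in \eqref{eq: ab}, take
\[
f=P^{q-2}_{\{u_1,u_2\}}\,P^{q-2}_{\{w_1,w_2\}}\,P^{a}_{\{v_1,v_2\}}\,P^{b}_{\{u_1,v_1\}}.
\]
Pair the $b$ linear factors of the last polynomial with $b$ factors of the second. There remain three groups of factors, of sizes $q-2$, $q-2-b$ and $a$. These sizes have even sum and satisfy the triangle inequalities, so the factors can be paired across groups. Each pair lies in $K[\G]_1$. Thus $f\in K[\G]_d$, and $|X|\,\|f\|=m^{n-5}(m-a)(m-b)=\tau_{n-1}(2d)$.

Together with Lemma~\ref{lemma: frame}, this gives $\delta_\G(d)\leq\tau_{n-1}(2d)$ for $q-2\leq d\leq(k_0+1)(q-2)$. If $2k_0+2\geq n-1$, then $\delta_\G$ has reached $1$ by the end of this range and we are done. Otherwise $k_0=\beta-2$. Every pair of vertices is a link, so Lemma~\ref{lemma: upper}(i) applies, with $j=2\beta-2$, to the polynomial of Lemma~\ref{lemma: frame} for $k=k_0$ and $\ell=q-2$. For $d\geq(\beta-1)(q-2)$ it yields
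\[
\delta_\G(d)\leq\tau_{n+1-2\beta}\bigl(d-(\beta-1)(q-2)\bigr)=\tau_{\alpha_1}(d).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor: almost all}
Suppose that $n\geq4$ and that $\G$ contains the cube of a Hamiltonian path. Then $\delta_\G(d)=\delta_{\K_n}(d)$ for all $d$ and $q$. This holds for almost all graphs on $n$ vertices as $n\to\infty$, and for all sufficiently large graphs of minimum degree at least $3n/4$.
\end{corollary}

\begin{proof}
Number the vertices so that $i$ and $j$ are adjacent whenever $1\leq|i-j|\leq3$. For $1\leq k\leq(n-2)/2$, the squares with diagonals $\{2i-1,2i+1\}$, $\{2i,2i+2\}$, $1\leq i\leq k$, form a $k$-frame. Now use Lemmas~\ref{lemma: small d} and~\ref{lemma: frame} and \eqref{eq: low nonbip}. Almost all graphs contain any prescribed spanning graph of bounded degree \cite{AF92}. Large graphs of minimum degree at least $3n/4$ contain the cube of a Hamiltonian cycle \cite{KSSz}.
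\end{proof}

\section{Girth and minimum distance}\label{sec: girth}

Throughout this section $\G$ is connected and bipartite, with color classes $U$ and $W$, and $\rho=n-2$. Call $z\in K^V$ \emph{balanced} if its coordinates sum to zero on $U$ and on $W$. The first lemma produces subtori on which the edge monomials have degree at most one and which are transversal to a given subspace.

\begin{lemma}\label{lemma: cuts}
Suppose that $\G$ has no cycle of length at most $2k$, and let $L\subset K^V$ be a $k$-dimensional space of balanced vectors. Then there are functions $h_1,\dots,h_k\colon V\to\{-1,0,1\}$ such that:
\begin{enumerate}
\item[(i)] for each edge $\{u,v\}$, the $k$ integers $h_i(u)+h_i(v)$ are nonnegative and have sum at most $1$;
\item[(ii)] the linear forms $z\mapsto\sum_vh_i(v)z_v$ are independent on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being empty. Let $\Sigma$ be the union of the supports of the elements of $L$, and let $N(v)$ denote the set of neighbors of $v$. We claim that for some $v\in\Sigma$ no nonzero element of $L$ is supported in $N(v)$.

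Otherwise choose such an element $z^v$ for every $v\in\Sigma$. Then $\Sigma$ meets both classes, say with $|\Sigma\cap U|\geq|\Sigma\cap W|$. The vectors $z^u$, $u\in\Sigma\cap U$, are supported in $\Sigma\cap W$ and have sum of coordinates zero, so they are dependent. They span a proper subspace of $L$, because $L$ also has a nonzero element supported in $U$. Hence there is a minimal dependent family $(z^u)_{u\in I}$ with $|I|\leq k$. Join each $u\in I$ to the support of $z^u$. This subgraph of $\G$ has minimum degree at least $2$, since each $z^u$ is balanced and each coordinate cancels in the dependence. It thus contains a cycle, of length at most $2|I|\leq2k$. This contradiction proves the claim.

Delete $v$, identify $N(v)$ to a single vertex $w$ and merge parallel edges. The result $\G'$ is connected and bipartite. It has no cycle of length at most $2k-2$, since a cycle of $\G'$ lifts to a cycle of $\G$ with at most two more edges. Map $\{z\in L:z_v=0\}$ to $K^{V(\G')}$ by adding up the coordinates in $N(v)$. By the claim this map is injective. Its image $L'$ has dimension $k-1$ and consists of balanced vectors. Let $h_1',\dots,h_{k-1}'$ be given by induction for $\G'$ and $L'$.

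For $i<k$, let $h_i$ equal $h_i'(w)$ on $N(v)$, $-h_i'(w)$ at $v$, and $h_i'$ elsewhere. Let $h_k$ be the indicator function of $v$. On the edges through $v$, the integers in (i) are $0,\dots,0,1$. On the other edges, (i) is inherited from $\G'$. If $z\in L$ is annihilated by all $k$ forms, then $z_v=0$ and the image of $z$ in $L'$ is zero. So $z=0$.
\end{proof}

\begin{lemma}\label{lemma: tangent}
Suppose that $\G$ has no cycle of length at most $2k$, where $1\leq k\leq\rho$. If $d$ and $D$ are nonnegative integers with $d+8k^2D<k(q-2)$, then
\[
\delta_\G(d)\geq\binom{\rho-k+1+D}{D}.
\]
\end{lemma}

\begin{proof}
Fix $u_0\in U$ and $w_0\in W$, and use the $\rho$ ratios $x_u/x_{u_0}$, $x_w/x_{w_0}$ as coordinates on $X$. Let $Y_0\subseteq X$ be the set where some $f\in K[\G]_d$ is nonzero. Suppose that $0<|Y_0|<\binom{\rho-k+1+D}{D}$.

For $i=1,\dots,k$ we choose a polynomial $g_i$, a coordinate and a nonempty set $Y_i\subseteq Y_{i-1}$. Among the nonzero polynomials in the $\rho-i+1$ coordinates not yet chosen, let $g_i$ be one of least degree that vanishes on $Y_{i-1}$. Counting dimensions gives $\deg g_i\leq D$. The polynomial $g_i$ is not constant and, by minimality, is not a $p$-th power, where $p$ is the characteristic. As $K$ is perfect, $g_i$ has a nonzero partial derivative $g_i'$. Choose the corresponding coordinate, and let $Y_i$ be the subset of $Y_{i-1}$ where $g_i'\neq0$. It is nonempty, again by minimality.

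Pick $y\in(K^*)^V$ representing a point of $Y_k$. View $g_i$ as a rational function of $x$, and let $z^i_v=y_v\,\partial g_i/\partial x_v(y)$ for $v\in V$. By Euler's identity the vectors $z^i$ are balanced. They are independent, as their entries at the chosen coordinates form a triangular matrix with nonzero diagonal. Apply Lemma~\ref{lemma: cuts} to their span, and substitute
\[
x_v=y_v\,s_1^{h_1(v)}\cdots s_k^{h_k(v)},\qquad s=(s_1,\dots,s_k)\in(K^*)^k.
\]
By (i), $f$ becomes a polynomial $F(s)$ of degree at most $d$. The coordinates of $X$ become Laurent monomials with exponents between $-2$ and $2$. So, after multiplication by $(s_1\cdots s_k)^{2D}$, the $g_i$ and $g_i'$ become polynomials $G_i(s)$ and $G_i'(s)$ of degree at most $4kD$.

The $G_i$ vanish at $\mathbf 1=(1,\dots,1)$. Write $G_i=\sum_jA_{ij}(s)(s_j-1)$ with $\deg A_{ij}\leq4kD$, and let $\Delta=\det(A_{ij})$. Then $A_{ij}(\mathbf 1)=\sum_vh_j(v)z^i_v$, so $\Delta(\mathbf 1)\neq0$ by (ii). At any other common zero $s$ of the $G_i$, the matrix $(A_{ij}(s))$ annihilates $s-\mathbf 1$, so $\Delta(s)=0$. If $FG_1'\cdots G_k'$ is nonzero at $s$, then $s$ maps into $Y_k$, and so is a common zero of the $G_i$. Therefore $FG_1'\cdots G_k'\Delta$ is nonzero at $\mathbf 1$ and at no other point of $(K^*)^k$. Its degree is at most $d+8k^2D<k(q-2)$, which contradicts Lemma~\ref{lemma: footprint}(ii).
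\end{proof}

\begin{theorem}\label{thm: girth}
Let $\G$ be a connected bipartite graph of girth $2\kappa+2$. For every real $0\leq\theta<\kappa$ there is $c=c(n,\theta)>0$ such that, for all $q$,
\[
c\,q^{\,n-2-\lfloor\theta\rfloor}\leq\delta_\G\bigl(\lfloor\theta(q-2)\rfloor\bigr)\leq q^{\,n-2-\lfloor\theta\rfloor}.
\]
Moreover, $\delta_\G(\kappa(q-2))=(q-1)^{n-2-2\kappa}$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lemma: upper}(ii) with $k=0$. For the lower bound, apply Lemma~\ref{lemma: tangent} with $k=\lfloor\theta\rfloor+1$ and with $D$ the largest integer smaller than $(k-\theta)(q-2)/(8k^2)$.

Each color class has at least $\kappa+1$ vertices, so \eqref{eq: low bip} gives $\delta_\G(\kappa(q-2))\geq m^{n-2-2\kappa}$. Let $C$ be a shortest cycle. Its toric set has $m^{2\kappa}$ points and, by \cite[Theorem~6.2]{NVV}, regularity $\kappa(q-2)$. Hence some $f\in K[C]_{\kappa(q-2)}$ is nonzero at exactly one of these points. Then $f\in K[\G]_{\kappa(q-2)}$ and $\|f\|=m^{-2\kappa}$, which gives equality.
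\end{proof}

\begin{thebibliography}{99}

\bibitem{AF92} N.~Alon and Z.~F\"uredi, \emph{Spanning subgraphs of random graphs}, Graphs Combin. 8 (1992), 91--94.

\bibitem{AF93} N.~Alon and Z.~F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. 14 (1993), 79--83.

\bibitem{AGRSV} S.~Asensio, G.~Gaggero, N.~Ragunathan, A.~Saha and A.~Van Tuyl, \emph{Edge codes constructed from unicyclic graphs}, arXiv:2608.30407.

\bibitem{CNS} E.~Camps-Moreno, J.~Neves and E.~Sarmiento, \emph{The minimum distance of a parameterized code over an even cycle}, arXiv:2403.05445.

\bibitem{E} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{GH} O.~Geil and T.~H{\o}holdt, \emph{Footprints or generalized Bezout's theorem}, IEEE Trans. Inform. Theory 46 (2000), 635--641.

\bibitem{GR} M.~Gonz\'alez-Sarabia and C.~Renter\'ia, \emph{Evaluation codes associated to complete bipartite graphs}, Int. J. Algebra 2 (2008), 163--170.

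\bibitem{GRS} M.~Gonz\'alez-Sarabia, C.~Renter\'ia and E.~Sarmiento, \emph{Parameterized codes over some embedded sets and their applications to complete graphs}, Math. Commun. 18 (2013), 377--391.

\bibitem{J} D.~Jaramillo-Velez, \emph{The edge code of hypergraphs}, arXiv:2404.02301.

\bibitem{JVV} D.~Jaramillo, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Evaluation codes and their basic parameters}, Des. Codes Cryptogr. 89 (2021), 269--300.

\bibitem{KSS} H.~Kaplan, M.~Sharir and E.~Shustin, \emph{On lines and joints}, Discrete Comput. Geom. 44 (2010), 838--843.

\bibitem{KSSz} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of the Seymour conjecture for large graphs}, Ann. Comb. 2 (1998), 43--60.

\bibitem{MNVV} A.~Macchia, J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Regularity of the vanishing ideal over a parallel composition of paths}, J. Commut. Algebra 12 (2020), 391--407.

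\bibitem{NV} J.~Neves and M.~Vaz Pinto, \emph{Vanishing ideals over complete multipartite graphs}, J. Pure Appl. Algebra 218 (2014), 1084--1094.

\bibitem{survey} J.~Neves and M.~Vaz Pinto, \emph{Parameterized codes over graphs}, arXiv:2112.07297.

\bibitem{NVV} J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Vanishing ideals over graphs and even cycles}, Comm. Algebra 43 (2015), 1050--1075.

\bibitem{Q} R.~Quilodr\'an, \emph{The joints problem in $\mathbb{R}^n$}, SIAM J. Discrete Math. 23 (2010), 2211--2213.

\bibitem{RSV} C.~Renter\'ia, A.~Simis and R.~H.~Villarreal, \emph{Algebraic methods for parameterized codes and invariants of vanishing ideals over finite fields}, Finite Fields Appl. 17 (2011), 81--104.

\bibitem{SVV} E.~Sarmiento, M.~Vaz Pinto and R.~H.~Villarreal, \emph{The minimum distance of parameterized codes on projective tori}, Appl. Algebra Engrg. Comm. Comput. 22 (2011), 249--264.

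\bibitem{VV} M.~Vaz Pinto and R.~H.~Villarreal, \emph{The degree and regularity of vanishing ideals of algebraic toric sets over finite fields}, Comm. Algebra 41 (2013), 3376--3396.

\end{thebibliography}

\end{document}
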